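\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\E{{\mathbf E}}
\def\Pr{{\mathbf P}}
\def\1{{\mathbf 1}}
\newcommand{\ud}{{\mathrm d}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\cA}{{\mathcal A}}

\title{Recurrence of randomly reflecting billiards in unbounded tubes with unrestricted reflection angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A particle moves in a planar tube whose width grows like $x^\gamma$, and leaves the wall after each collision at an independent symmetric angle $\alpha$ to the normal. Its recurrence classification is known when $\alpha$ is bounded away from $\pm\pi/2$, a restriction that excludes both Knudsen's cosine law and the uniform law. We classify the process whenever $\tan\alpha$ lies in the domain of attraction of a stable law, without assuming a density. The critical exponent is $m/(1+2m)$ if $m=\E[\tan^2\alpha]$ is finite, and $1/2$ otherwise. An integral test decides the critical case if $m<\infty$ or the tube is a parabola. The classification does not extend to all symmetric laws: for each $\gamma\in(0,1/2)$ we construct one with $m=\infty$ for which the particle is transient.
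\end{abstract}

\section{Introduction}

This paper concerns the long-term fate of a particle travelling in straight lines inside the tube $\DD=\{(x,y):x>1,\ |y|<g(x)\}$, where $g$ increases to infinity like $x^\gamma$, $0\le\gamma<1$. At each collision the particle forgets its direction and departs at a random angle $\alpha$ to the inward normal. We ask whether it returns to the narrow end of the tube.

The model describes a molecule of a rarefied gas, or a ray of light, between rough walls. The physically standard reflection law is the cosine (Knudsen, or Lambertian) law, with density $\frac12\cos a$ on $(-\pi/2,\pi/2)$; see \cite{CPSV}. The uniform law is another natural choice \cite{evans}.

Menshikov, Vachkovskaia and Wade \cite{MVW} found a phase transition at $\gamma_c=m/(1+2m)$, where $m=\E[\tan^2\alpha]$, for symmetric $\alpha$ bounded away from $\pm\pi/2$. Neither of the two laws above meets this condition, and its removal is posed as a problem in \cite[Section 2.3]{MVW}. Da Costa, Menshikov and Wade \cite{DMW} later allowed the outgoing angle to depend on the incoming one, but kept the bound on the angles.

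What changes without that bound? If $m=\infty$, flights of length comparable with $x$ can dominate the motion, and they feel the global shape of the tube. There are also two \emph{resonant} directions at each point of the wall: the horizontal one, which sends the particle to infinity, and the one aimed at the narrow end. For a singular law, the usual Lyapunov functions need not have a drift of constant sign.

The natural guess is that the formula for $\gamma_c$ holds for every symmetric law, with $\gamma_c=1/2$ when $m=\infty$. We prove it whenever $\tan\alpha$ is attracted to a stable law, of any index (Theorem \ref{main}), and we give an integral test at $\gamma=\gamma_c$ (Theorem \ref{test}). For example, the cosine law and the uniform law are both recurrent in $|y|<x^\gamma$ exactly when $\gamma\le1/2$. We then show that the guess is false in general (Theorem \ref{counter}). A law can be tuned so that the curved walls repeatedly focus the particle onto a resonance.

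We end with related work. The cosine law has been studied in flat channels \cite{BGT,BT} and thin annuli \cite{BG}. Our use of Lyapunov functions goes back to Lamperti \cite{lamp}; see \cite{MAI} for logarithmic refinements and \cite{MPW} for a systematic account. Criteria in terms of truncated moments are developed in \cite{DKW}, and chains with heavy-tailed increments are treated in \cite{GMPW}. Those criteria control the jumps from each individual point. Here long jumps can be controlled only on average along the trajectory, and we do this using Esseen's concentration inequality \cite{esseen}.

\section{Description of the model and results}

\subsection{Construction}

Throughout, $\alpha\in(-\pi/2,\pi/2)$ is symmetric about $0$, and $\Pr[\alpha=0]<1$. Put
\[
T:=\tan\alpha,\qquad m:=\E[T^2]\in(0,\infty],\qquad V(z):=\E[T^2;|T|\le z].
\]
Let $T_0,T_1,\ldots$ be independent copies of $T$, and let $\F_n:=\sigma(T_0,\ldots,T_{n-1})$. From the point $(x_n,g(x_n))$ the particle leaves at unit speed in the direction
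\begin{equation}\label{dir}
(T_n+p,\ T_np-1),\qquad p=g'(x_n).
\end{equation}
On the lower wall we use the mirror image of this rule. Let $x_{n+1}$ be the abscissa of the next collision. We set $x_{n+1}=0$ if the ray reaches the section $x=1$, and $x_{n+1}=\infty$ if it never meets the boundary. Both states are absorbing. Then $(x_n)$ is a Markov chain, whose law from $x_0=x$ we denote by $\Pr_x$.

Our assumptions are as follows.
\begin{itemize}
\item[(A1)] $g:[1,\infty)\to(0,\infty)$ is $C^2$, nondecreasing and unbounded, and for some $\gamma\in[0,1)$, as $x\to\infty$,
\[
xg'(x)/g(x)\to\gamma,\qquad x^2g''(x)/g(x)\to\gamma(\gamma-1).
\]
If both $\gamma=0$ and $m=\infty$, we also require $xg''(x)/g'(x)\to-1$.
\item[(A2)] $V$ is regularly varying at infinity with index $2-\beta$, for some $\beta\in(0,2]$.
\end{itemize}
The last limit in (A1) holds for $g(x)=(1+\log x)^K$, $K>0$. When $\gamma>0$ its analogue $xg''/g'\to\gamma-1$ is automatic. Condition (A2) says exactly that $T$ is in the domain of attraction of a stable law of index $\beta$ \cite[XVII.5]{feller}. It holds with $\beta=2$ whenever $m<\infty$ and for the cosine law, and with $\beta=1$ for the uniform law.

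Let $\sigma_A:=\inf\{n:x_n\le A\}$, and let $\tau_A$ be the real time at which the particle first reaches abscissa $A$. These are finite together. Write
\[
S_A(x):=\Pr_x[A<x_n<\infty\text{ for all }n].
\]
We call the billiard \emph{recurrent} if, for all large $A$, $S_A(x)=0$ for every $x>A$. We call it \emph{transient} if, for all large $A$, $S_A(x)>0$ for every $x>A$ and $S_A(x)\to1$ as $x\to\infty$.

Since $g(x)=o(x)$, the state $\infty$ is reached only along an exactly horizontal ray, that is, when $T_ng'(x_n)=1$. If $\alpha$ has no atoms near $\pm\pi/2$ and $A$ is large, this has probability zero. Then $S_A(x)=\Pr_x[\sigma_A=\infty]$, and recurrence means almost-sure return, as in \cite{MVW}. If atoms accumulate at $\pm\pi/2$, a horizontal escape is possible from some starting points whatever the value of $\gamma$, which is why the definition discounts it.

\subsection{Main results}

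Define
\[
\gamma_c:=\frac{m}{1+2m}\quad\text{if }m<\infty,\qquad\qquad\gamma_c:=\frac12\quad\text{if }m=\infty.
\]

\begin{theo}\label{main}
Suppose that (A1) and (A2) hold. Then the billiard is
\begin{itemize}
\item[(i)] transient if $\gamma>\gamma_c$;
\item[(ii)] recurrent if $\gamma<\gamma_c$.
\end{itemize}
\end{theo}

When recurrence holds, it is null in the following sense.

\begin{proposition}\label{null}
Suppose that (A1) and (A2) hold, $A$ is large and $x>A$. Then $\E_x[\tau_A]=\infty$. If $\beta=2$, then also $\E_x[\sigma_A]=\infty$.
\end{proposition}

For angles bounded away from $\pm\pi/2$, these two results give back \cite[Theorem 2.1]{MVW}, apart from its deterministic case $\alpha\equiv0$. Next we treat the critical exponent.

\begin{theo}\label{test}
Suppose that (A1) and (A2) hold with $\gamma=\gamma_c$. If $m=\infty$, suppose that $g$ is a multiple of $\sqrt x$. Then the billiard is recurrent if
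\begin{equation}\label{integral}
\int^\infty\frac1{g(x)^2}\exp\left\{-\int^x\frac{g'(u)}{g(u)\,V(u/g(u))}\,\ud u\right\}\ud x
\end{equation}
diverges, and transient if it converges.
\end{theo}

Theorems \ref{main} and \ref{test} leave no case undecided when $m<\infty$, or when $g(x)=x^\gamma$, $\gamma\in(0,1)$, and (A2) holds.

\begin{cor}\label{cor}
In each of the following cases the billiard is recurrent under the stated condition, and transient otherwise.
\begin{itemize}
\item[(i)] (A1) holds and $\E[T^2\log^+|T|]<\infty$. The condition is $\int^\infty g(x)^{-1/\gamma_c}\,\ud x=\infty$.
\item[(ii)] $g(x)=x^\gamma$, $\gamma\in(0,1)$, and (A2) holds with $\beta<2$. The condition is $\gamma\le1/2$.
\item[(iii)] $g(x)=x^\gamma$, $\gamma\in(0,1)$, and near $\pm\pi/2$ the angle has density $(k+O(\cos a))\cos a$, $k>0$. The condition is that $\gamma<1/2$, or that $\gamma=1/2$ and $k\ge1/2$.
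\end{itemize}
\end{cor}

The cosine law has $k=1/2$, so in the parabola it sits on the boundary of a second phase transition. Part (i) extends \cite[Theorem 2.3(i)]{MVW}, which treats $g(x)=x^{\gamma_c}$ with bounded $T$. Its logarithmic moment cannot be dropped: if $m-V(z)\sim K/\log z$ with $K>m(1+m)$, then \eqref{integral} converges for $g(x)=x^{\gamma_c}$.

Our last result shows that (A2) cannot be removed from Theorem \ref{main}, nor extended to tails of index $\beta=0$.

\begin{theo}\label{counter}
Let $g(x)=x^\gamma$ with $\gamma\in(0,1/2)$. There is a symmetric law for $\alpha$, with a density, such that $\Pr[|T|>z]$ is slowly varying (so $m=\infty$) and the billiard is transient.
\end{theo}

\subsection{Open problems}

Three questions are not answered here. We do not know for which $\gamma>1/2$, if any, the billiard is transient for every symmetric law. When $m=\infty$ and $\gamma=1/2$, we treat only the exact parabola. When $\beta<2$, we do not decide whether the mean number of collisions $\E_x[\sigma_A]$ is finite.

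Section \ref{criteria} gives two general criteria. Section \ref{proofs} proves the classification results, and Section \ref{example} proves Theorem \ref{counter}.

\section{Semimartingale criteria for chains with rare long jumps}\label{criteria}

The next lemma is a variant of the standard Lyapunov criteria \cite{MPW}, in which the drift conditions concern a truncated increment. Let $(Z_k)$ be a Markov chain on $[-\infty,\infty]$. Suppose that from each large finite state $t$, the first step is defined jointly with a random variable $Y$ such that $1\le|Y|\le t/2$.

\begin{lm}\label{crit}
Let $a\in(0,1]$.
\begin{itemize}
\item[(i)] Suppose that $\limsup_{t\to\infty}\E_t[Y]\le0$, and that for some nondecreasing $f$ tending to $\infty$, and all large $t$,
\[
\Pr_t[Z_1>t+Y]\le e^{-at},\qquad\E_t[f(t+Y)]\le f(t).
\]
Then for all large $t_*$ and all finite $t$, $\Pr_t[Z_k\le t_*\text{ for some }k]\ge1/2$.
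\item[(ii)] Suppose that for some positive $f$ decreasing to $0$, and all large $t$,
\[
\Pr_t[Z_1\ne t+Y]\le e^{-at},\qquad\E_t[f(t+Y)]\le f(t)-e^{-at}.
\]
Then for all large $t_*$, $\Pr_t[t_*<Z_k<\infty\text{ for all }k]\to1$ as $t\to\infty$.
\end{itemize}
\end{lm}

\begin{proof}
(i) Let $F(t):=-e^{-at}$. For $|y|\ge1$ we have $1-e^{-ay}\le ay-a^2/3$. Hence $\E_t[F(t+Y)]-F(t)\le-(a^2/4)e^{-at}$ for large $t$.

Take $t>t_*$, and call a step exceptional if $Z_{k+1}>Z_k+Y_k$, where $Y_k$ is the variable attached to that step. Stop the chain at the time $\nu$ when it first enters $[-\infty,t_*]$ or completes an exceptional step. Replace its final value by $Z_{\nu-1}+Y_{\nu-1}$, which exceeds $t_*/2$. For this stopped process $Z'$ we have $Z'_{k+1}\le Z'_k+Y_k$ when $k<\nu$.

Thus $f(Z')$ is a supermartingale bounded below, so $Z'$ is a.s.\ bounded. The inequality for $F$ gives
\[
\E_t\sum_{k<\nu}e^{-aZ_k}\le4a^{-2}e^{-at_*/2}.
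\]
Together these facts force $\nu<\infty$ a.s. The last display also bounds the probability of an exceptional step by time $\nu$, and it is below $1/2$ for large $t_*$.

(ii) Take $t_*$ so large that $f(t_*)\le1$. Let $U_k:=f(Z_k)$ until the chain enters $[-\infty,t_*]$ or makes a step with $Z_{k+1}\ne Z_k+Y_k$, and let $U_k:=f(t_*)$ from then on. The hypotheses make $U$ a nonnegative supermartingale. So the probability that either event ever occurs is at most $f(t)/f(t_*)$.
\end{proof}

\section{Proofs for the recurrence classification}\label{proofs}

\subsection{Preliminaries}

Positive constants $c,C$ depend only on $g$ and the law of $T$, and may change from line to line. All estimates are for large $x$. We write $[y]_K:=\max(-K,\min(y,K))$ and
\[
t:=\log x,\qquad z:=\frac{x}{g(x)},\qquad\gamma_x:=\frac{xg'(x)}{g(x)},\qquad w:=\frac Tz.
\]
Note that $\ud\log z/\ud t=1-\gamma_x\to1-\gamma$. Let $t_n:=\log x_n$ and $\Delta_n:=t_{n+1}-t_n\in[-\infty,\infty]$. We write $\Delta$ for the increment from $x$.

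Divide abscissae by $x$ and ordinates by $g(x)$. The walls become the graphs of $\pm G$, where $G(r):=g(xr)/g(x)$. By (A1), $G(r)\to r^\gamma$ in $C^1$, with $G''$ bounded, on compact subsets of $(0,\infty)$. By \eqref{dir}, the ray starts at $(1,1)$ and has slope
\begin{equation}\label{chi}
\gamma_x-\chi,\qquad\text{where }\ \chi:=\frac{(1+p^2)z}{T+p},\quad p=\frac{\gamma_x}z.
\end{equation}
It points forwards if $\chi>0$ and backwards if $\chi<0$. If $|\chi|\le C$ or $|T|\ge cz$, then $|T|$ is at least of order $z$ and $\chi=(z/T)(1+O(z^{-2}))$.

The first lemma is the computation behind \cite[Lemma 5.2]{MVW}, made uniform over a larger range of angles. It does not use (A2).

\begin{lm}\label{short}
There is $c_0>0$ such that, if $|w|\le c_0$, the particle crosses to the opposite wall, $|\Delta|\le1$, and
\begin{equation}\label{expand}
\Delta=2w+(4\gamma_x-2)w^2+2\gamma_xz^{-2}+O(|w|^3+z^{-3}).
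\end{equation}
\end{lm}

\begin{proof}
In the scaled picture the ray advances by $a:=(w+\gamma_xz^{-2})/(1-\gamma_xw)$ per unit of descent. For small $a$ it meets the lower wall at $r=1+d$, where
\[
d=a(1+G(1+d))=a(2+\gamma_xd+O(d^2)).
\]
So $d=2a+2\gamma_xa^2+O(|a|^3)$. Substitute for $a$ and expand $\Delta=\log(1+d)$.
\end{proof}

Fix $0<a_1<a_2$ with $\Pr[a_1\le T\le a_2]>0$. By \eqref{expand}, a step with $|T|\in[a_1,a_2]$ changes $x$ by $(2+o(1))g(x)T$. So for large $A$ and any $B>A$, uniformly over starting points in $(A,B]$, there is a positive probability of leaving $(A,B]$ through either prescribed end, within a bounded number of steps and by finite jumps. In particular, exit from $(A,B]$ is certain. We also obtain two reductions.
\begin{itemize}
\item[(R)] The billiard is recurrent if, for some $t_*$, the probability of reaching $\{t\le t_*\}$ is bounded below over all finite starting points. Indeed, $\Pr_x[\sigma_A<\infty]$ is then bounded below, and L\'evy's zero--one law gives $S_A\equiv0$.
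\item[(T)] The billiard is transient if $S_A(x)\to1$ for every large $A$.
\end{itemize}

For the rest of this section (A1) and (A2) are in force. It is convenient to use smoothly truncated moments:
\[
\omega:=\frac{|T|}{z+|T|},\qquad v(z):=\E[\omega^2],\qquad q(z):=\E[\omega^3],\qquad W(z):=z^2v(z),\qquad\delta(z):=\frac{q(z)}{v(z)}.
\]
We regard these also as functions of $x$ or $t$.

\begin{lm}\label{moments}
\begin{itemize}
\item[(i)] $v$ is decreasing, $W$ increases to $m$, and
\[
|zv'|\le2v,\qquad|zq'|\le3q,\qquad zW'=2\delta W.
\]
In particular, $\delta/W$ is integrable in $t$ at infinity.
\item[(ii)] $W\asymp V$, $|W-V|\le Cz^2q$, $z^{-3}\le Cq$, and $\Pr[|T|>cz]=O(q)$ for each fixed $c$.
\item[(iii)] $v(z_1)\ge c(z_2/z_1)^{\beta/2}v(z_2)$ for all large $z_1\le z_2$.
\item[(iv)] If $\beta=2$, then $\delta\to0$ and $W=z^{o(1)}$. If $\beta<2$, then $\Pr[T>z]$ is regularly varying with index $-\beta$ and is comparable with $v$, and $W\ge z^c$.
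\end{itemize}
\end{lm}

\begin{proof}
Part (i) follows from $z\,\partial_z\omega=-\omega(1-\omega)$; note that $2\delta/W=-z(1/W)'$. Next, $v\asymp z^{-2}V+\Pr[|T|>z]$, and (A2) implies
\[
z^2\Pr[|T|>z]/V(z)\to(2-\beta)/\beta
\]
by \cite[VIII.9]{feller}. This gives $W\asymp V$. It also gives (iv), on using $q\le\epsilon v+\Pr[\omega>\epsilon]$ when $\beta=2$. The rest of (ii) follows from $|\omega^2-w^2\1\{|w|\le1\}|\le C\omega^3$ and the nondegeneracy of $T$. Part (iii) is Potter's bound \cite[Theorem 1.5.6]{BGTe} for $z^{-2}V(z)$.
\end{proof}

Put
\[
b:=2\gamma_x-1+\gamma_x/W,\qquad\text{so that }\ b\to\gamma/\gamma_c-1.
\]
Lemmas \ref{short} and \ref{moments} and the symmetry of $T$ give
\begin{equation}\label{onestep}
\E[\Delta]_1=2bv+O(q),\qquad\E[\Delta]_1^2=4v+O(q),\qquad\E|[\Delta]_1|^3=O(q).
\end{equation}
In particular, $\Pr[|\Delta|>1]=O(q)$. Since $\Delta\ge w$ for $a_1\le T\le c_0z$ when $c_0$ is small, we also have
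\begin{equation}\label{up}
\E\big[([\Delta]_1^+)^2\big]\ge cv.
\end{equation}

When $\beta<2$ the errors in \eqref{onestep} are as large as the main terms. The drift then depends on the whole shape of the tube, but its sign can still be found.

\begin{lm}\label{sign}
Let $\gamma\ne\gamma_c$. There is $c>0$ such that for every $K\ge1$, and all $x$ large enough depending on $K$,
\[
\operatorname{sgn}(\gamma-\gamma_c)\,\E[\Delta]_K\ge cv.
\]
\end{lm}

\begin{proof}
If $\beta=2$, then $q=o(v)$ and the claim follows from \eqref{onestep}. Let $\beta<2$, so that $\gamma_c=1/2$. For $u>1$ and $\gamma\in[0,1]$ put $M_\gamma:=1+\gamma(u-1)\ge u^\gamma$ and
\[
H_\gamma(u):=\frac{(M_\gamma+u^\gamma)^\beta-(M_\gamma-u^\gamma)^\beta}{(u-1)^\beta}.
\]
The event $\Delta>\log u$ occurs precisely when $\chi>0$ and
\[
-\frac{G(r)+1}{r-1}<\gamma_x-\chi<\frac{G(r)-1}{r-1}\qquad\text{for all }r\in(1,u].
\]
Since $G\to r^\gamma$ in $C^1$, these $\chi$ form an interval whose endpoints tend to $(M_\gamma\mp u^\gamma)/(u-1)$. In the same way, $\Delta<-\log u$ when the backward ray stays inside over $[1/u,1)$. This places $-\chi$ in an interval whose endpoints tend to
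\[
\frac{1\mp u^{-\gamma}}{1-u^{-1}}-\gamma=\frac{M_{1-\gamma}\mp u^{1-\gamma}}{u-1}.
\]
By regular variation,
\begin{equation}\label{tails}
\frac{\Pr[\Delta>\log u]}{\Pr[T>z]}\to H_\gamma(u),\qquad\frac{\Pr[\Delta<-\log u]}{\Pr[T>z]}\to H_{1-\gamma}(u).
\end{equation}

We claim that $H_\gamma>H_{1-\gamma}$ when $\gamma>1/2$. Write
\[
H_\gamma=\Big(\frac{M_\gamma}{u-1}\Big)^\beta\big\{(1+r_\gamma)^\beta-(1-r_\gamma)^\beta\big\},\qquad r_\gamma:=\frac{u^\gamma}{M_\gamma}\in(0,1].
\]
This is increasing in each of $M_\gamma$ and $r_\gamma$. Clearly $M_\gamma>M_{1-\gamma}$. Also, with $u=e^s$,
\[
\frac1{r_{1-\gamma}}-\frac1{r_\gamma}=2(1-\gamma)\sinh(\gamma s)-2\gamma\sinh((1-\gamma)s)\ge0,
\]
because $\sinh(ks)/k$ increases with $k$. This proves the claim. Exchanging $\gamma$ and $1-\gamma$, we see that $H_\gamma-H_{1-\gamma}$ always has the sign of $\gamma-1/2$.

It remains to control small jumps. For $s\le1$, \eqref{expand} gives
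\[
|[\Delta]_s-[2w]_s|\le C\min(s,w^2)+Cz^{-2}
\]
for every value of $T$. Since $\E[2w]_s=0$, Lemma \ref{moments}(iv) yields
\begin{equation}\label{small}
\limsup_{x\to\infty}|\E[\Delta]_s|/v\le Cs^{1-\beta/2}.
\end{equation}
Finally,
\[
\E[\Delta]_K=\E[\Delta]_s+\int_s^K\big(\Pr[\Delta>r]-\Pr[\Delta<-r]\big)\,\ud r.
\]
Apply \eqref{tails} and dominated convergence, and use \eqref{small} with $s$ small and independent of $K$.
\end{proof}

\subsection{Estimates for long flights}

Fix a large starting point $t_0$, and let
\[
N:=\min\{n:|t_n-t_0|>1\}.
\]
We call the steps $n<N$ a \emph{block}. On $[t_0-1,t_0+1]$ the quantities $z,v,q,W,\delta$ are comparable with their values at $t_0$, which we denote by $z_0,v_0,q_0,W_0,\delta_0$.

\begin{lm}\label{exit}
We have $c\le v_0\E[N]\le C$.
\end{lm}

\begin{proof}
Let $U_n:=\sum_{j<n\wedge N}[\Delta_j]_3$, so that $|U_n|\le4$ and $|U_N|>1$. Use $e^y\ge1+y+(y^+)^2/2$ with \eqref{onestep} and \eqref{up}. For a large constant $\lambda$, the process $e^{\lambda U_n}$ then has drift at least $cv_0$ before time $N$. This gives the upper bound. The drift of $U_n^2$ is at most $Cv_0$, which gives the lower bound.
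\end{proof}

The next lemma replaces a density assumption: the short flights spread out the position of the particle. We use Esseen's inequality \cite{esseen} in the form
\begin{equation}\label{ess}
\sup_y\Pr\big[|T_0+\cdots+T_{k-1}-y|\le\lambda\big]\le C\big(k\,\E[\min(T^2/\lambda^2,1)]\big)^{-1/2}\le C(kv(\lambda))^{-1/2}.
\end{equation}
It is usually stated with the symmetrization $T_0-T_1$ on the right. For symmetric $T$ the form above follows, since $|T_0-T_1|\ge|T_0|$ with conditional probability at least $1/2$ given $T_0$.

\begin{lm}\label{occupation}
If $I$ is an interval of length $\eta\ge z_0^{-3/8}$, then
\[
\E\,\#\{n<N:t_n\in I\}\le C\eta^{\beta/24}/v_0.
\]
\end{lm}

\begin{proof}
Put $s:=\eta^{2/3}\ge z_0^{-1/4}$. By Lemma \ref{exit} we may assume that $s$ is so small that $|T|\le sz_0$ implies $|w|\le c_0$ throughout the block. Let
\[
k:=\lceil s^{\beta/8}/v(sz_0)\rceil.
\]
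The number being rounded is large, by Lemma \ref{moments}(iii).

Start the chain anywhere in $[t_0-1,t_0+1]$. We claim that the probability that it remains there for $k$ steps and ends in $I$ is at most $Cs^{\beta/16}$. The probability that $|T_j|>sz_0$ for some $j<k$ is at most $4kv(sz_0)\le Cs^{\beta/8}$. Outside this event, use the coordinate $\Phi(t):=z_0^{-1}\int^tz\,\ud t$, for which $\Phi'\asymp1$ and $\Phi''=O(1)$ near the block. By \eqref{expand}, the change in $\Phi$ over the $k$ steps is
\[
\frac2{z_0}\sum_{j<k}T_j+O(R),\qquad R:=z_0^{-2}\sum_{j<k}\big(1+T_j^2\1\{|T_j|\le sz_0\}\big).
\]
Now $\E[R]\le Cks^2v(sz_0)\le Cs^2$, so $\Pr[R>s^{3/2}]\le Cs^{1/2}$. If $R\le s^{3/2}$, ending in $I$ confines $\sum_{j<k}T_j$ to a fixed interval of length $Cs^{3/2}z_0$. By Lemma \ref{moments}(iii),
\[
kv(s^{3/2}z_0)\ge cs^{\beta/8}s^{-\beta/4}=cs^{-\beta/8}.
\]
So \eqref{ess} proves the claim.

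By the Markov property, the expectation in the lemma is at most $k+Cs^{\beta/16}\E[N]$. Since $k\le Cs^{\beta/8}/v_0$, the result follows.
\end{proof}

\begin{lm}\label{long}
Let $1\le u\le t_0/4$. If $\gamma>0$, then
\begin{equation}\label{longeq}
\E\,\#\{n<N:|\Delta_n|>u\}\le C\delta_0e^{-cu}.
\end{equation}
If $\gamma=0$ and $m=\infty$, then $\E\,\#\{n<N:\Delta_n>u\}\le Ce^{-cu}$.
\end{lm}

\begin{proof}
For bounded $u$, use Lemma \ref{exit} and $\Pr[|\Delta|>1]=O(q)$. Let $u$ be large and put $\eta:=e^{-c_1u}$, where $c_1$ is a small constant. In particular, $\eta\ge z_0^{-3/8}$.

Suppose that $\Delta>u$. The ray crosses the section $r=e^u$, where $G(r)\le e^{(1+\gamma)u/2}$. Hence $|\gamma_x-\chi|\le Ce^{-(1-\gamma)u/2}$. It follows that $T\ge cz_0$ and $|\gamma_x-z/T|\le\eta^2$. There are two cases.
\begin{itemize}
\item If $T>z_0/\eta$, then $\gamma_x\le C\eta$, which is impossible when $\gamma>0$. When $\gamma=0$, the expected number of such $T_n$ in the block is at most $Cv(z_0/\eta)/v_0\le C\eta^{\beta/2}$.
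\item If $T\le z_0/\eta$, then $|Tg'(x)-1|\le C\eta$. Since $\ud\log g'/\ud t\to\gamma-1$, this confines $t$ to an interval $I(T)$ of length $C\eta$.
\end{itemize}

Suppose that $\gamma>0$ and $\Delta<-u$. The ray crosses the section $r=e^{-u}$, where $G(r)\le e^{-\gamma u/2}$. Hence $|1-\gamma_x+\chi|\le Ce^{-\gamma u/2}$. It follows that $-T\asymp z_0$ and
\[
\big|g(x)/x-g'(x)+1/T\big|\le C\eta/z_0.
\]
The $t$-derivative of $g(x)/x-g'(x)$ is $-((1-\gamma)^2+o(1))/z$. So $t$ is again confined to an interval $I(T)$ of length $C\eta$.

Since $T_n$ is independent of $\F_n$, Lemma \ref{occupation} bounds the expected number of $n<N$ with $|T_n|\ge cz_0$ and $t_n\in I(T_n)$ by
\[
\Pr[|T|\ge cz_0]\cdot C\eta^{\beta/24}/v_0\le C\delta_0\eta^{\beta/24}.\qedhere
\]
\end{proof}

We shall apply Lemma \ref{crit} to the chain $(Z_k)$ of positions at the ends of successive blocks. Thus $Z_0=t_0$ and $Z_1=t_N$, and we take
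\[
Y:=\sum_{n<N}\hat\Delta_n,\qquad\hat\Delta_n:=[\Delta_n]_{t_0/4}.
\]
Only the last step of a block can exceed $2$ in size. So $1\le|Y|\le1+t_0/4$, and $Z_1=t_0+Y$ unless that step is truncated. Lemma \ref{long} supplies the required exponential bound on $\Pr[Z_1\ne t_0+Y]$ if $\gamma>0$, and on $\Pr[Z_1>t_0+Y]$ if $\gamma=0$ and $m=\infty$. In view of (R) and (T), parts (i) and (ii) of Lemma \ref{crit} give recurrence and transience respectively.

\subsection{Proofs of Theorem \ref{main} and Proposition \ref{null}}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Here $\gamma>0$. By Lemmas \ref{sign}, \ref{exit} and \ref{long}, for fixed $K$ and large $t_0$,
\[
\E[Y]\ge\E\sum_{n<N}[\Delta_n]_K-\int_K^{t_0/4}\E\,\#\{n<N:|\Delta_n|>u\}\,\ud u\ge c-Ce^{-cK}.
\]
Taking $K$ large gives $\E[Y]\ge c$. By \eqref{longeq}, $Y$ has uniformly exponential tails. Hence $\E[e^{-\theta Y}]\le1-c\theta$ for small $\theta>0$. Lemma \ref{crit}(ii) applies with $f(t)=e^{-\theta t}$, provided that $\theta$ is also smaller than $a$.

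(ii) Suppose first that $\gamma>0$ or $m=\infty$. The same argument, which now needs only the bound on upward jumps, gives $\E[Y]\le-c$. Lemma \ref{crit}(i) applies with $f(t)=t$.

Now let $\gamma=0$ and $m<\infty$. Then $\E[\Delta]_1\le-cv$, and $\delta$ is integrable in $t$ by Lemma \ref{moments}(i). For small $\theta$ and large $t_1$, define a bounded increasing function $F$ by
\[
F'(t):=\int_{t_1}^\infty e^{-\theta|t-s|}\delta(s)\,\ud s.
\]
Then $F'\ge c\delta$ for large $t$, and $F(t+y)-F(t)\le F'(t)(y+\theta y^2)$ for $|y|\le1$. Hence
\[
\E[F(t+[\Delta]_1)]-F(t)\le-cvF'(t)\le-cq.
\]
Stop the chain at the time $\nu$ when it first enters $\{t\le t_*\}$ or completes a step with $|\Delta|>1$, and truncate that last step at size $1$. The stopped process is bounded below and has drift at most $-cv$. So it is a.s.\ bounded with $\sum_{n<\nu}v(t_n)<\infty$, and therefore $\nu<\infty$ a.s. The probability that the last step has $|\Delta|>1$ is at most
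\[
C\,\E\sum_{n<\nu}q(t_n)\le C\big(F(\infty)-F(t_*-1)\big).
\]
This is below $1/2$ for large $t_*$, and (R) completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{null}]
Let $\beta=2$ and $\lambda:=\frac32(1-\gamma)$. Since $\lim b\ge2\gamma-1$, \eqref{onestep} gives
\[
\E[e^{\lambda[\Delta]_1}]-\Pr[\Delta<-1]=1+2\lambda(b+\lambda)v+O(q)\ge1.
\]
So $\min(x_n,eR)^\lambda$ is a submartingale until the chain leaves $(A,R]$. Hence, for fixed $x>A$, the chain exceeds $R$ before time $\sigma_A$ with probability at least of order $R^{-\lambda}$.

If it has not escaped to $\infty$, it must then complete a block before returning. By Lemma \ref{exit}, this takes on average at least $R^{2(1-\gamma)+o(1)}$ collisions. The same bound holds in real time, because flights with $|w|\le c_0$ have length at least $1$ and all others have probability $O(q)$. Since $\lambda<2(1-\gamma)$, letting $R\to\infty$ proves both claims.

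Let $\beta<2$ and $d:=e^\Delta-1\ge-1$. For $K>1$,
\[
\E[\min(d,K)]=\E[d]_1+\int_1^K\Pr[d>r]\,\ud r.
\]
By \eqref{tails}, the integral is asymptotic to $\Pr[T>z]\int_1^KH_\gamma(1+r)\,\ud r$. If $\gamma>0$, then $H_\gamma(u)\asymp u^{\gamma-1}$ for large $u$, so for large $K$ the integral outweighs $\E[d]_1=O(v)$. If $\gamma=0$, then $\E[d]_1=o(v)$. Indeed, for $r<1$ both $\Pr[d>r]$ and $\Pr[d<-r]$ are asymptotic to $(2/r)^\beta\Pr[T>z]$, and \eqref{small} holds with $d$ in place of $\Delta$.

In either case, $\min(x_n,(K+1)R)$ is a submartingale until the chain leaves $(A,R]$. So $\sup_{n<\sigma_A}x_n$ exceeds $R$ with probability at least of order $1/R$, and has infinite mean. Since $\tau_A\ge\sup_{n<\sigma_A}x_n-A$, the result follows.
\end{proof}

\subsection{Proofs for the critical case}

\begin{proof}[Proof of Theorem \ref{test}]
Here $\gamma=\gamma_c>0$ and $b\to0$. By Lemma \ref{moments}, $|1/V-1/W|\le C\delta/W$, which is integrable in $t$. So \eqref{integral} converges if and only if
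\begin{equation}\label{bint}
\int^\infty\exp\Big\{-\int^tb\,\ud s\Big\}\,\ud t
\end{equation}
does.

\emph{Step 1: the drift.} Let $e_n:=\E[\hat\Delta_n\mid\F_n]-2b(t_n)v(t_n)$. We claim that
\begin{equation}\label{err}
\E\sum_{n<N}|e_n|\le C\big(\delta_0/W_0+z_0^{-3/2}\big).
\end{equation}
If $m<\infty$, then $W_0\asymp1$, and this follows from \eqref{onestep}, \eqref{longeq} and Lemma \ref{exit}.

If $m=\infty$, a dilation reduces us to $g(x)=\sqrt x$. Then $z=\sqrt x$, $b=1/(2W)$ and $2bv=z^{-2}$. The chord from $(z^2,z)$ to $(y^2,y)$ has inverse slope $z+y$. So \eqref{dir} gives $y=(2z^2+zT+1)/(T-2z)$, and
\[
\Delta=\Delta^\circ+2\log\Big|1+\frac1{z(2z+T)}\Big|,\qquad\Delta^\circ:=2\log\Big|\frac{2z+T}{2z-T}\Big|.
\]
The term $\Delta^\circ$ is odd in $T$, so $[\Delta^\circ]_{t_0/4}$ has mean zero. We compare the two truncated variables.
\begin{itemize}
\item If $|2z+T|<z^{1/2}$, then $\Delta$ and $\Delta^\circ$ are both at most $-\log z<-t_0/4$, so their truncations agree.
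\item Otherwise the truncations differ by $O(z^{-3/2})$.
\item If $|T|\le z$, neither is truncated, and $\Delta-\Delta^\circ=z^{-2}(1-w/2+O(w^2+z^{-2}))$.
\end{itemize}
Since $\Pr[|T|>z]\le4v$, we obtain $e_n=O(z_0^{-3/2}v_0)$, and \eqref{err} follows.

In both cases, \eqref{err} and Lemma \ref{exit} imply $\E[Y]\to0$.

\emph{Step 2: the case $\beta<2$.} The tube is the parabola and $W\ge z^c$. So \eqref{bint} diverges, and $\E[Y]=O(e^{-ct_0})$. Since $1\le|Y|\le t_0/2$,
\[
\E[\log(t_0+Y)]-\log t_0\le\E[Y]/t_0-c/t_0^2<0.
\]
Lemma \ref{crit}(i), with $f=\log$, gives recurrence.

\emph{Step 3: the case $\beta=2$.} For a large constant $K$, put
\[
\rho:=K\delta/W+t^{-2},\qquad\psi_\pm:=-(b\pm\rho),\qquad f_\pm'(t):=\exp\int^t\psi_\pm\,\ud s.
\]
As $\rho$ is integrable, $f_\pm(\infty)$ is finite if and only if \eqref{bint} is. We show that, for large $K$ and then large $t_0$,
\begin{equation}\label{gain}
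\pm\big(\E[f_\pm(t_0+Y)]-f_\pm(t_0)\big)\le-cf_\pm'(t_0)\,t_0^{-2}.
\end{equation}

Drop the subscript $\pm$, and let primes denote $t$-derivatives. We have $|b|+|b'|\le C/W$: for $m<\infty$ because $\gamma_x$ has bounded $t$-derivative, and for the parabola by Lemma \ref{moments}(i). Also $\delta\to0$ and $\delta'=O(\delta)$. So for $t$ large, depending on $K$,
\[
|\psi|+|\psi'|\le C(1/W+t^{-2}),
\]
where $C$, like all the constants below, does not depend on $K$. Moreover, $\psi\to0$ and $(\log W)'\to0$. Thus, for any fixed $\theta>0$, Taylor's formula gives, for $|t-t_0|\le1$ and $|y|\le t_0/4$,
\[
f(t+y)-f(t)=f'(t)\Big\{y+\tfrac12\psi(t)y^2+O\big((1/W_0+t_0^{-2})|y|^3e^{\theta|y|}\big)\Big\}.
\]
For small $\theta$, \eqref{onestep} and \eqref{longeq} show that
\[
\E\sum_{n<N}|\hat\Delta_n|^3e^{\theta|\hat\Delta_n|}\le C\delta_0,\qquad\E\sum_{n<N}\big|\E[\hat\Delta_n^2\mid\F_n]-4v(t_n)\big|\le C\delta_0.
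\]
Sum the Taylor expansion over the block, and use \eqref{err} and $b+\psi=\mp\rho$. This gives
\[
\E[f(t_0+Y)]-f(t_0)=\mp2\,\E\sum_{n<N}(f'v\rho)(t_n)+f'(t_0)\,O\big(\delta_0/W_0+\delta_0t_0^{-2}+z_0^{-3/2}\big).
\]
By Lemma \ref{exit}, the expected sum is at least $cf'(t_0)(K\delta_0/W_0+t_0^{-2})$. Taking $K$ large proves \eqref{gain}.

If \eqref{bint} diverges, apply Lemma \ref{crit}(i) to $f_+$. If it converges, apply Lemma \ref{crit}(ii) to $f_-(\infty)-f_-$; this is permitted because $f_-'(t)=e^{o(t)}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Theorem \ref{main} covers $\gamma\ne\gamma_c$, so let $\gamma=\gamma_c$. In (i), $\int^\infty(m-V(z))\,\ud z/z<\infty$, so $V$ may be replaced by $m$ in \eqref{integral}. The integrand is then a multiple of $g^{-2-1/m}=g^{-1/\gamma_c}$.

For the parabola, \eqref{integral} is a multiple of
\[
\int^\infty\exp\Big\{-\int^z\frac{\ud u}{uV(u)}\Big\}\frac{\ud z}z.
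\]
In (ii) the inner integral is bounded. In (iii), $V(z)=2k\log z+O(1)$, so the exponential is comparable with $(\log z)^{-1/(2k)}$.
\end{proof}

\section{A transient billiard below the critical exponent}\label{example}

In this section $g(x)=x^\gamma$ with $\gamma\in(0,1/2)$, and (A2) is not assumed. We describe the position by $y:=\log z=(1-\gamma)t$, and the reflection by $\lambda:=\log|T|$ together with a fair sign.

The law of $\lambda$ will live on a sequence of widely separated intervals. Just below each of them, grazing flights push the particle forwards. This traps it for an exponentially long time. Meanwhile it finds a short sequence of reflections that focuses it onto a nearly horizontal ray and carries it to the next interval.

\subsection{Construction of the reflection law}

Now $G(r)=r^\gamma$ exactly, so $\Delta$ is a function of $\chi$ alone, provided that the ray does not reach $x=1$. This function is finite and continuous, and has the sign of $\chi$, except at the two resonances $\chi=\gamma$ and $\chi=\gamma-1$. It tends to $0$ as $\chi\to0$ and as $\chi\to\pm\infty$. When $\lambda-y$ is bounded below, $-\log|\chi|=\lambda-y+O(z^{-2})$.

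\emph{Forward crossings.} If $\chi>\gamma$, then $u=e^\Delta$ solves $\chi=\gamma+(1+u^\gamma)/(u-1)$. Put $a:=-\log\chi$ and $a_\infty:=-\log\gamma$. Then $y$ increases by $\phi(a)$, where $\phi:(-\infty,a_\infty)\to(0,\infty)$ is an increasing diffeomorphism and
\begin{equation}\label{launch}
\phi(a)=-\log(a_\infty-a)+O(1)\qquad\text{as }a\uparrow a_\infty.
\end{equation}
The function $\phi(a)-a$ tends to $+\infty$ at both ends of its domain. So there is $a_*$ with $\phi'(a_*)=1$. Put $\phi_*:=\phi(a_*)$, and call the points $j\phi_*$, $j\in\mathbb Z$, \emph{rungs}. Taylor's formula at $a_*$ gives the following focusing property. If $\eta$ is small, $\eta\ge1/z$ and $T>0$, then the new position $y'$ satisfies
\begin{equation}\label{focus}
|y-j\phi_*|\le\eta,\quad|\lambda-j\phi_*-a_*|\le\eta^2\quad\Longrightarrow\quad|y'-(j+1)\phi_*|\le C_1\eta^2.
\end{equation}

\emph{Grazing flights.} If $|\chi|$ is small, the particle returns to the same wall, and $d=e^\Delta-1$ solves
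\[
\chi=\gamma-\frac{(1+d)^\gamma-1}d=\frac{\gamma(1-\gamma)}2\Big(d-\frac{2-\gamma}3d^2+O(|d|^3)\Big).
\]
With $\xi:=2\chi/(\gamma(1-\gamma))$ and $\theta:=(1-2\gamma)/6>0$, this gives $\Delta=\xi+\theta\xi^2+O(|\xi|^3)$. Therefore
\[
e^{-\theta\Delta}-1=-\theta\xi-\tfrac12\theta^2\xi^2+O(|\xi|^3).
\]
By \eqref{chi}, the values of $\xi$ for $T$ and $-T$ sum to $O(T^{-2})=o(\xi^2)$. So we can fix a large $C_0$ such that
\begin{equation}\label{graze}
\E[e^{-\theta\Delta}-1\mid\lambda]\le-ce^{-2(\lambda-y)}\qquad\text{when }\lambda\ge y+C_0.
\end{equation}
We also take $C_0$ so large that $|\Delta|\le1$ whenever $|\lambda-y|\ge C_0$.

\emph{The law.} Let $\kappa:=\gamma/(1-\gamma)\in(0,1)$ and $\mu:=\kappa/32$. For $k\ge1$ define
\[
L_k:=2^k,\qquad J_k:=[L_k,\,2(1-\mu)L_k],\qquad h_k(\lambda):=\frac\kappa2\big(\lambda-(1-\mu/8)L_k\big).
\]
Let $\Lambda:=\{j\phi_*+a_*,\ j\phi_*+a_\infty:j\in\mathbb Z\}$. Give $\lambda$ mass $1/L_k$ on $J_k$, with density there proportional to
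\[
\frac1{\operatorname{dist}(\lambda,\Lambda)+e^{-h_k(\lambda)}}.
\]

Fix a large $k$, and write $L:=L_k$, $L^+:=2(1-\mu)L$ and $h:=h_k$. Within bounded distance of $J_k$ we have $cL\le h\le L/2$. The last display thus has integral of order $L^2$ over $J_k$, and the density of $\lambda$ is comparable with $L^{-3}$ times that display. We record three consequences.
\begin{itemize}
\item[(D1)] On $J_k$ the density lies between $cL^{-3}$ and $Ce^{h(\lambda)}$.
\item[(D2)] Let $I\subset J_k$ be an interval of length $\eta\le1$, lying within $4\eta$ of a point of $\Lambda$, with $\eta\ge e^{-h}$ on $I$. Then $\Pr[\lambda\in I]\ge cL^{-3}$.
\item[(D3)] Each unit interval in $J_k$ has probability $O(L^{-2})$, while $\Pr[\lambda>L^+]=1/L$.
\end{itemize}
By (D3), $\Pr[|T|>z]$ is slowly varying.

\subsection{Proof of Theorem \ref{counter}}

Call $\cA:=[L-C_0,L^++C_0]$ the \emph{active zone}.

\begin{lm}\label{climb}
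From any $y\in\cA$, with probability at least $L^{-C\sqrt L}$, the particle passes above $2L$ within $C\sqrt L$ steps, without going below $L-C_0$.
\end{lm}

\begin{proof}
Let $3\sqrt L\le H\le h(y)/3$. We first show that, with a probability and a number of steps as in the statement, the particle gets within $3\sqrt L$ of $y+H$.

\emph{Positioning.} Choose a rung within $2\sqrt L$ of $y$ that lies in $[L+\sqrt L,L^+-\sqrt L]$. For any point of $\cA$ there is an interval of values $\lambda\in J_k$, of fixed length and at bounded distance from that point, that avoids both resonances by a fixed margin. So by (D1), with probability at least $cL^{-3}$, one step moves the particle in a prescribed direction by an amount between $c$ and $C$. In $O(\sqrt L)$ such steps it reaches a point between $1$ and $C$ below the chosen rung. Since $\phi$ is a diffeomorphism onto $(0,\infty)$, one forward crossing then puts it within $\eta_0$ of that rung, again with probability at least $cL^{-3}$. Here $\eta_0<1/(2C_1)$ is a small constant.

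\emph{Focusing.} Apply \eqref{focus} repeatedly, with $\eta_{i+1}:=C_1\eta_i^2$, until $\eta_i\le e^{-H}$. This takes $O(\log L)$ steps. Each requires $\lambda$ to lie in a window about a point of $\Lambda$, of length at least $e^{-2H}$. Since $2H\le h$ there, (D2) gives each step probability at least $cL^{-3}$.

\emph{Launching.} The particle is now within $\eta:=e^{-H}$ of a rung $j\phi_*$. By (D2), with probability at least $cL^{-3}$ we have $T>0$ and
\[
j\phi_*+a_\infty-\lambda\in[3\eta,4\eta].
\]
Then $a_\infty-a\in[\eta,6\eta]$, and by \eqref{launch} the particle advances by $H+O(1)$. This proves the first assertion.

While $L^+-y\ge6\sqrt L$, apply it with $H=\min(h(y)/3,\ L^+-y-3\sqrt L)$. Since $h\ge cL$, a bounded number of applications brings the particle into $[L^+-6\sqrt L,L^++C_0]$. There $h\ge9\mu L$, and a last application with $H=3\mu L$ carries it above $2L$.
\end{proof}

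\begin{lm}\label{trap}
From any $y\in[L-C_0,2L-C_0)$, the probability of going below $(1-\mu/4)L$ before reaching $[2L-C_0,\infty)$ is at most $e^{-cL}$.
\end{lm}

\begin{proof}
Stop the chain when it leaves $[(1-\mu/4)L,\,2L-C_0)$, which it does a.s. By Lemma \ref{climb}, the expected number of visits to $\cA$ before then is at most $C\sqrt L\,L^{C\sqrt L}=e^{o(L)}$. Between $\cA$ and $2L-C_0$ all steps have size at most $1$. So the region below $L-C_0$ is entered only from $\cA$. It therefore suffices to show that, from any $y\in\cA$, the probability of going below $(1-\mu/4)L$ before next being in $[L-C_0,\infty)$ is at most $e^{-cL}$.

First consider a direct jump from $y$ to below $y_-:=(1-\mu/8)L$. The ray must cross the section $r$ at which $r^\gamma=e^{-\kappa(y-y_-)}=e^{-2h(y)}$. As in Lemma \ref{long}, this forces $|1-\gamma+\chi|\le Ce^{-2h(y)}$. So $\lambda$ lies in an interval of length $Ce^{-2h(y)}$ at bounded distance from $y$. By (D1), this has probability at most $Ce^{-h(y)}\le e^{-cL}$.

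Next suppose that the current position is $y\in[(1-\mu/4)L,\,L-C_0)$. We compute the drift of $e^{-\theta t}$.
\begin{itemize}
\item All values $\lambda\ge L$ contribute negatively to $\E[e^{-\theta\Delta}-1]$, by \eqref{graze}. By (D1), those in $[L,L+1]$ contribute at most $-cL^{-3}e^{-\mu L/2}$.
\item All other values satisfy $\lambda\le(1-\mu)L$, so $|w|\le e^{-3\mu L/4}$. By \eqref{expand} and symmetry, they contribute $O(e^{-3\mu L/2})$.
\end{itemize}
Thus $e^{-\theta t_n}$ is a supermartingale in this region. Starting there at or above $y_-$, the probability of going below $(1-\mu/4)L$ before returning to $[L-C_0,\infty)$ is at most $e^{-\theta\mu L/8}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
The law has no atoms, so the state $\infty$ is a.s.\ never reached. Start from $y\ge L_k-C_0$, and apply Lemma \ref{trap} each time the particle first enters a higher one of the intervals $[L_j-C_0,L_{j+1}-C_0)$. The probability that it ever goes below $(1-\mu/4)L_k$ is at most $\sum_{j\ge k}e^{-cL_j}$, which tends to $0$ as $k\to\infty$. Hence $S_A(x)\to1$ for every $A$, and (T) gives transience.
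\end{proof}

\begin{thebibliography}{99}

\bibitem{BGTe} N.H. Bingham, C.M. Goldie, and J.L. Teugels, Regular Variation, Cambridge University Press, 1987.

\bibitem{BGT} C. B\"orgers, C. Greengard, and E. Thomann, The diffusion limit of free molecular flow in thin plane channels, {\em SIAM J. Appl. Math.} {\bf 52} (1992) 1057--1075.

\bibitem{BG} K. Burdzy and C.-E. Gauthier, Knudsen gas in flat tire, {\em Ann. Appl. Probab.} {\bf 29} (2019) 217--263.

\bibitem{BT} K. Burdzy and T. Tadi\'c, Can one make a laser out of cardboard?, {\em Ann. Appl. Probab.} {\bf 27} (2017) 1951--1991.

\bibitem{CPSV} F. Comets, S. Popov, G.M. Sch\"utz, and M. Vachkovskaia, Billiards in a general domain with random reflections, {\em Arch. Ration. Mech. Anal.} {\bf 191} (2009) 497--537.

\bibitem{DMW} C. da Costa, M.V. Menshikov, and A.R. Wade, Stochastic billiards with Markovian reflections in generalized parabolic domains, {\em Ann. Appl. Probab.} {\bf 33} (2023) 5459--5496.

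\bibitem{DKW} D. Denisov, D. Korshunov, and V. Wachtel, At the edge of criticality: Markov chains with asymptotically zero drift, {\tt arXiv:1612.01592}.

\bibitem{esseen} C.G. Esseen, On the concentration function of a sum of independent random variables, {\em Z. Wahrsch. Verw. Gebiete} {\bf 9} (1968) 290--308.

\bibitem{evans} S.N. Evans, Stochastic billiards on general tables, {\em Ann. Appl. Probab.} {\bf 11} (2001) 419--437.

\bibitem{feller} W. Feller, An Introduction to Probability Theory and Its Applications, Vol.~II, 2nd ed., Wiley, 1971.

\bibitem{GMPW} N. Georgiou, M.V. Menshikov, D. Petritis, and A.R. Wade, Markov chains with heavy-tailed increments and asymptotically zero drift, {\tt arXiv:1806.07166}.

\bibitem{lamp} J. Lamperti, Criteria for the recurrence or transience of stochastic process I, {\em J. Math. Anal. Appl.} {\bf 1} (1960) 314--330.

\bibitem{MAI} M.V. Menshikov, I.M. Asymont, and R. Iasnogorodskii, Markov processes with asymptotically zero drifts, {\em Probl. Inf. Transm.} {\bf 31} (1995) 248--261.

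\bibitem{MPW} M. Menshikov, S. Popov, and A. Wade, Non-homogeneous Random Walks, Cambridge University Press, 2016.

\bibitem{MVW} M.V. Menshikov, M. Vachkovskaia, and A.R. Wade, Asymptotic behaviour of randomly reflecting billiards in unbounded tubular domains, {\em J. Stat. Phys.} {\bf 132} (2008) 1097--1133.

\end{thebibliography}
\end{document}
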